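\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{ithm}{Theorem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
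\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\cha}{char}

\begin{document}
\title{Euler systems of global units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stark conjectures, Euler systems, ideal class groups.}
\subjclass[2020]{11R23, 11R27, 11R29, 11R42}

\begin{abstract}
We prove that every number field with at least two infinite places has an Euler system of global units which satisfies the analogues of the Gras conjecture and of the Iwasawa main conjecture for all primes $p$ at once, under standard restrictions on the character. The conjectures of Stark, Rubin, Chinburg and Leopoldt are not assumed. The units are not explicit, and we do not prove Stark's regulator formula.
\end{abstract}

\maketitle

\section*{Introduction}

Cyclotomic units are actual units of number fields, they form an Euler system, and this one system measures the $p$-parts of class groups for all $p$ simultaneously. Elliptic units play the same role over imaginary quadratic fields. Over other fields the expected substitute comes from Rubin's refinement~\cite{ru96} of Stark's conjectures. Assuming this refinement and Leopoldt's conjecture, B\"uy\"ukboduk~\cite{kbb} proved a Gras-type formula over totally real fields. Later work~\cite{bss,bb} removed Leopoldt's conjecture and gave equivariant versions. Rubin's conjecture is still open, although Radchenko and Wheeler~\cite{rw} have recently proved that the rank one Stark numbers of real quadratic fields are algebraic.

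There are also unconditional constructions. For a fixed $p$, Burns and Sano~\cite{bs} obtain $p$-adic Euler systems of higher rank from determinants of Galois cohomology; Sakamoto and Kurihara~\cite{sk} show, under mild hypotheses, that these are essentially the only ones of their rank. The closest work to ours is that of Burns, Daoud, Sano and Seo~\cite{bdss}, who carry out the determinant construction for $\mathbb{G}_m$ over $\ZZ$, with values in exterior powers of unit groups. The determinants that occur are invertible modules over integral group rings. To generate them at all primes by one element, one needs them to be free, and this is the abelian case of an open conjecture of Chinburg~\cite{ch}.

We show that this obstruction can be avoided for Euler systems of units in the classical sense, as soon as two infinite places split.

Fix a number field $k$ and a set $V$ of $r\geq2$ infinite places of $k$ which contains all the complex places. The setting of~\cite{kbb} is that in which $k$ is totally real and $V$ is the set $S_\infty$ of all infinite places. Let $\kk$ be the set of finite abelian extensions of $k$ in which the places of $V$ split completely. For $K\in\kk$ put $G_K=\Gal(K/k)$, and write $U_K$, $\mu_K$ and $A_K$ for the units, the roots of unity and the ideal class group of $K$. We use additive notation for these groups. Let $S(K)$ consist of $S_\infty$ and the primes which ramify in $K/k$. An \emph{Euler system of units} is a family $c=\{c_K\in U_K\}_{K\in\kk}$ such that
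\begin{equation*}
\mathbf{N}_{K'/K}\,c_{K'}=P_{K'/K}\,c_K,\qquad
P_{K'/K}=\prod_{v\in S(K')\setminus S(K)}(1-\Fr_v^{-1}),
\end{equation*}
whenever $K\subset K'$.

Let $p$ be a prime and $\chi:\Gal(\overline{k}/k)\to\overline{\QQ}_p^\times$ a character of finite order, cutting out the field $L=L_\chi$. We call $(p,\chi)$ \emph{admissible} if the order of $\chi$ is prime to $p$, if $\chi$ is neither trivial nor the Teichm\"uller character, and if $V$ is exactly the set of infinite places which split completely in $L$. The prime $p=2$ is allowed. Put $\OO=\ZZ_p[\chi]$, and $B^\chi=B\otimes_{\ZZ[G_L]}\OO$ for a $G_L$-module $B$. Then $U_L^\chi$ is free of rank $r$ over $\OO$.

\begin{ithm}[\textbf{A}]
There is an Euler system of units $c$ such that, for every admissible pair $(p,\chi)$, one has $c_L^\chi\neq0$ and
$$|A_L^\chi|=\big|\,(U_L^\chi/\OO c_L^\chi)_{\mathrm{tors}}\big|.$$
\end{ithm}

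For $k=\QQ$, where $r=1$, the same formula for cyclotomic units is the Gras conjecture. Note that $c_L^\chi\ne0$ forces $L=k(c_L)$. So if $V=S_\infty$, the units $c_K$ generate the maximal abelian extension of $k$ unramified at infinity.

The same units also measure class groups in cyclotomic towers. Let $k_n$ be the $n$-th layer of the cyclotomic $\ZZ_p$-extension $k_\infty/k$, and put
$$L_n=Lk_n,\quad \Lambda=\OO[[\Gal(k_\infty/k)]],\quad \UU=\varprojlim U_{L_n}^\chi,\quad \XX=\varprojlim A_{L_n}^\chi .$$
The $c_{L_n}^\chi$ with $n\gg0$ define an element $c_\infty^\chi\in\UU$. We call an admissible pair \emph{non-exceptional} if $p$ is odd and no prime above $p$ splits completely in $L/k$.

\begin{ithm}[\textbf{B}]
The system in Theorem~\textup{(\textbf{A})} can be chosen so that, in addition, for every non-exceptional pair $(p,\chi)$,
$$(\UU/\Lambda c_\infty^\chi)_{\mathrm{tors}}\cong\Lambda/\cha_\Lambda(\XX).$$
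\end{ithm}

For primes which divide the degree we have a statement about a module of Euler systems. Let $\mathcal{S}_K$ be the transpose Selmer module of $\mathbb{G}_m$ for the set $S(K)$, recalled in~\S\ref{subsec:det}.

\begin{ithm}[\textbf{C}]
There is a group $\mathbf{E}$ of Euler systems of units, containing $c$, with the following property. Let $K\in\kk$, and let $\fm$ be a maximal ideal of $\ZZ[G_K]$ outside the supports of $\ZZ$ and $\mu_K$. Then the elements $f(c'_K)$, for $c'\in\mathbf{E}$ and $f\in\Hom_{G_K}(U_K,\ZZ[G_K])$, generate the $r$-th Fitting ideal of $(\mathcal{S}_K)_\fm$.
\end{ithm}

The argument runs as follows. In Section~\ref{sec:det} we show that Rubin's elements, which are defined over $\RR$, become integral after multiplication by the lattice which measures the possible failure of the equivariant Tamagawa number conjecture. This is the method of~\cite{bks,bs,bdss}, and we include a proof of the statement we need. In Section~\ref{sec:es} we pass to rank one by the device of Rubin~\cite{ru96} and Perrin-Riou~\cite{pr}, used also in~\cite{kbb}, but with functionals defined over $\ZZ$. The new step is in Section~\ref{sec:app}. When $r\geq2$, failure of the Gras formula at a given prime is a condition of codimension $r$ over a base of dimension one. We can therefore avoid it at all primes, by the general position argument behind Serre's splitting theorem~\cite{serre,ee}, and we show that this can be done compatibly in $K$.

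These results fall short of Rubin's conjecture. The construction uses the class groups as input, so it gives no new way to compute them, and it does not express the regulators of the $c_K$ through $L$-values. What it shows is that a single family of units with the predicted effect on class groups does exist.

\section{Determinant lattices and Rubin's elements}
\label{sec:det}

\subsection{The lattices $\fa_K$}
\label{subsec:det}
Let $K\in\kk$ and $G=G_K$. Let $S\supset S(K)$ and $T$ be disjoint finite sets of places of $k$. Write $U_{K,S,T}$ for the group of $S$-units of $K$ which are congruent to $1$ at the primes above $T$, and $A_{K,S,T}$ for the ray class group of $O_{K,S}$ modulo those primes. Let $Y_{K,S}$ be the free abelian group on the places of $K$ above $S$, and $X_{K,S}$ its subgroup of elements of degree zero. The map $u\mapsto-\sum_w\log|u|_w\,w$ gives an isomorphism
$$\lambda:\RR\otimes U_{K,S,T}\lra\RR\otimes X_{K,S}.$$
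Consider the equivariant $L$-function
$$\theta_{S,T}(s)=\prod_{v\in T}(1-\Fr_v^{-1}\mathbf{N}v^{1-s})\prod_{v\notin S}(1-\Fr_v^{-1}\mathbf{N}v^{-s})^{-1},$$
and let $\theta_{S,T}^*\in\RR[G]^\times$ be its leading term at $s=0$, taken character by character. At a complex character $\psi$ of $G$, its order of vanishing is the dimension of the $\psi$-part of $\CC\otimes X_{K,S}$ (\cite{tate}, Proposition~I.3.4). For $\psi\neq1$ this is the number of places in $S$ on whose decomposition group $\psi$ is trivial. For $\psi=1$ it is $|S|-1$.

We use two known facts, both unconditional.

\begin{itemize}
\item[\textbf{D1}] (\cite{bks}, \S2.2.) There is a canonical perfect complex $C_{K,S,T}$ of $\ZZ[G]$-modules, acyclic outside degrees $0$ and $1$, with $H^0=U_{K,S,T}$ and with an exact sequence
$$0\lra A_{K,S,T}\lra H^1(C_{K,S,T})\lra X_{K,S}\lra0.$$
\end{itemize}
We put $\mathcal{S}_K=H^1(C_{K,S(K),\emptyset})$. The map $\lambda$ induces an isomorphism $\vartheta:\RR\otimes\det_{\ZZ[G]}C_{K,S,T}\to\RR[G]$, and so we obtain an invertible $\ZZ[G]$-submodule
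$$\fa_K=(\theta_{S,T}^*)^{-1}\cdot\vartheta\big({\det}_{\ZZ[G]}C_{K,S,T}\big)\subset\RR[G].$$
\begin{itemize}
\item[\textbf{D2}] (\cite{burns}, \S2.1; see \cite{bks}, \S3 for this formulation.) The lattice $\fa_K$ does not depend on $S$ or $T$. For $K\subset K'$, the projection $\RR[G_{K'}]\to\RR[G_K]$ maps $\fa_{K'}$ onto $\fa_K$.
\end{itemize}
The lattice $\fa_K$ is the equivariant Tamagawa number of $K/k$, and \textbf{D2} is its usual functoriality. The equivariant Tamagawa number conjecture says that $\fa_K=\ZZ[G]$, and Chinburg's conjecture says that $\fa_K$ is free. We use neither.

\subsection{Rubin's elements}
Choose a place of $\overline{k}$ above each place in $V$, and let $w_1,\dots,w_r$ be their restrictions to $K$. These form a $\ZZ[G]$-basis of $Y_{K,V}$. Let $e_K\in\QQ[G]$ be the sum of the idempotents of those non-trivial characters which are non-trivial on the decomposition group of every infinite place outside $V$. Then $\lambda$ identifies $e_K(\RR\otimes U_K)$ with $e_K(\RR\otimes Y_{K,V})$. Following~\cite{ru96}, define $\eta_{K,S,T}\in e_K\bigwedge^r_{\RR[G]}(\RR\otimes U_K)$ by
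$$(\wedge^r\lambda)(\eta_{K,S,T})=\Big(\lim_{s\to0}s^{-r}e_K\theta_{S,T}(s)\Big)\,w_1\wedge\dots\wedge w_r,$$
and put $\eta_K=\eta_{K,S(K),\emptyset}$. Clearly
\begin{equation}\label{eqn:ST}
\eta_{K,S,T}=\prod_{v\in T}(1-\mathbf{N}v\Fr_v^{-1})\prod_{v\in S\setminus S(K)}(1-\Fr_v^{-1})\cdot\eta_K .
\end{equation}
Under $\lambda$, the norm on units corresponds to restriction of places. Hence for $K\subset K'$,
\begin{equation}\label{eqn:norm}
(\wedge^r\mathbf{N}_{K'/K})(\eta_{K'})=P_{K'/K}\,\eta_K .
\end{equation}

For a module $B$ over a commutative ring we write $B^*$ for its linear dual. Elements of $\bigwedge^iB^*$ act by contraction as maps $\bigwedge^jB\to\bigwedge^{j-i}B$, as in \cite{ru96}, \S1.2.

\begin{prop}\label{prop:fitt}
Let $\fm$ be a maximal ideal of $\ZZ[G]$, and put $R=\ZZ[G]_\fm$. Assume that
\begin{itemize}
\item[(i)] $(U_{K,S,T})_\fm$ is $\ZZ$-torsion-free,
\item[(ii)] either $\fm$ does not contain the augmentation ideal, or $S$ contains at least two finite places.
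\end{itemize}
Then the elements $\Psi(x\eta_{K,S,T})$, for $x\in\fa_K$ and $\Psi\in\bigwedge^rU_{K,S,T}^*$, generate the $R$-submodule $\Fitt_R^r\big(H^1(C_{K,S,T})_\fm\big)$ of $\RR[G]_\fm$.
\end{prop}

\begin{proof}
Write $C=(C_{K,S,T})_\fm$, and let $p$ be the residue characteristic of $R$. By (i), $C\otimes^{\mathbf L}R/p$ has no cohomology in negative degrees. Over the Artinian ring $R/p$, a map from a non-zero free module whose matrix has entries in $\fm$ is not injective. So a minimal free complex representing $C$ has the form $\delta:F^0\to F^1$. The two terms have the same rank $d$, because $\lambda$ is an isomorphism.

By (ii), the composite $F^1\to(X_{K,S})_\fm\to(Y_{K,V})_\fm$ is surjective. Choose a basis $b_1,\dots,b_d$ of $F^1$ such that $b_i$ maps to $w_i$ for $i\leq r$ and to $0$ for $i>r$. The coordinates $\delta_i$ of $\delta$ then vanish for $i\leq r$. Let $f_1,\dots,f_d$ be a basis of $F^0$, and put
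$$z=(\delta_{r+1}\wedge\dots\wedge\delta_d)(f_1\wedge\dots\wedge f_d)\in\textstyle\bigwedge^rF^0 .$$
The two bases give a generator of $\det_RC$, and hence a generator $x_0$ of $(\fa_K)_\fm$. We claim that
\begin{equation}\label{eqn:z}
z=\pm\,x_0\,\eta_{K,S,T}.
\end{equation}

We check this at each complex character $\psi$ which factors through $\RR[G]_\fm$. The kernel of $\delta$ at $\psi$ has dimension at least $r$, and by (ii) the dimension exceeds $r$ if $\psi=1$. If it exceeds $r$, then $\delta_{r+1},\dots,\delta_d$ are linearly dependent and both sides of~\eqref{eqn:z} vanish. If it equals $r$, then the kernel and cokernel of $\delta$ are the $\psi$-parts of $\CC\otimes U_K$ and $\CC\otimes Y_{K,V}$, and $\theta_{S,T}$ vanishes to order exactly $r$. A change of the basis $\{f_i\}$ over $\CC$ multiplies both sides by its determinant. So we may assume that $f_1,\dots,f_r$ span the kernel and that $\delta(f_i)=b_i$ for $i>r$. Then $z=\pm f_1\wedge\dots\wedge f_r$, and the definition of $\vartheta$ gives
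$$(\wedge^r\lambda)(f_1\wedge\dots\wedge f_r)=\pm\,x_0\,\theta_{S,T}^*\;w_1\wedge\dots\wedge w_r .$$
The signs depend only on $r$ and $d$. This proves~\eqref{eqn:z}.

The ring $R$ is Gorenstein of dimension one and $F^0/H^0(C)$ is $\ZZ$-torsion-free. So every functional on $H^0(C)$ extends to $F^0$. The module in the statement is therefore generated by the $\Psi(z)$ with $\Psi\in\bigwedge^r(F^0)^*$, that is, by the minors of $\delta$ of size $d-r$.
\end{proof}

Let $I_K$ be the augmentation ideal of $\ZZ[G]$ and $\cA_K$ the annihilator of $\mu_K$, and put $J_K=\cA_KI_K^2$. The ideal $\cA_K$ is generated by the elements $1-\mathbf{N}v\Fr_v^{-1}$, where $v$ runs over the primes outside any given finite set containing $S(K)$ and the divisors of $|\mu_K|$ (\cite{tate}, Lemme~IV.1.1). In particular, for $K\subset K'$ the projections $\cA_{K'}\to\cA_K$ and $J_{K'}\to J_K$ are surjective. We regard $\overline{U}_K=U_K/\mu_K$ as a lattice in $\RR\otimes U_K$.

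\begin{cor}\label{cor:int}
Let $x\in J_K\fa_K$. Then $\Psi(x\eta_K)\in\ZZ[G]$ for all $\Psi\in\bigwedge^rU_K^*$, and $\Phi(x\eta_K)\in\overline{U}_K$ for all $\Phi\in\bigwedge^{r-1}U_K^*$.
\end{cor}

\begin{proof}
By Chebotarev's theorem, $J_K$ is generated by products
$$(1-\mathbf{N}v_0\Fr_{v_0}^{-1})(1-\Fr_{v_1}^{-1})(1-\Fr_{v_2}^{-1}),$$
where the $v_i$ are distinct primes outside $S(K)$ and $v_0\nmid|\mu_K|$. The sets $S=S(K)\cup\{v_1,v_2\}$ and $T=\{v_0\}$ satisfy (i) and (ii) at every $\fm$. A functional on $U_K$ extends to the $S$-units, since the quotient is $\ZZ$-free, and then restricts to $U_{K,S,T}$. By~\eqref{eqn:ST} and Proposition~\ref{prop:fitt}, the class of $\Psi(x\eta_K)$ in $\RR[G]/\ZZ[G]$ vanishes at every $\fm$, so it is zero.

It follows that every element of $U_K^*$ takes an integral value on $\Phi(x\eta_K)$. This is the second assertion.
\end{proof}

\section{Construction of Euler systems of units}
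\label{sec:es}

\subsection{Compatible functionals over $\ZZ$}
Let $\Omega$ be the union of the fields in $\kk$. Let $U_\Omega$ and $\mu_\Omega$ be its groups of units and of roots of unity, and put $\overline{U}_\Omega=U_\Omega/\mu_\Omega$. For $\varphi\in\Hom(U_K,\ZZ)$ put
$$\varphi_K(u)=\sum_{\sigma\in G_K}\varphi(\sigma u)\,\sigma^{-1}.$$
This identifies $\Hom(U_K,\ZZ)$ with $U_K^*$. Let $H_K\subset U_K^*$ be the submodule of those homomorphisms which extend to $U_\Omega$. Restriction gives surjections $H_{K'}\to H_K$. For $\varphi\in\Hom(U_\Omega,\ZZ)$ and $u\in U_{K'}$,
\begin{equation}\label{eqn:phi}
\text{the image of }\varphi_{K'}(u)\text{ in }\ZZ[G_K]\text{ is }\varphi_K(\mathbf{N}_{K'/K}u).
\end{equation}
The next lemma is a form of a classical argument of Iwasawa~\cite{iw}.

\begin{lemma}\label{lem:ext}
$\cA_K\,U_K^*\subset H_K$.
\end{lemma}

\begin{proof}
Put $D=\Gal(\Omega/K)$ and $\widetilde{U}_K=(\overline{U}_\Omega)^D$. Then $\widetilde{U}_K/\overline{U}_K$ embeds in $H^1(D,\mu_\Omega)$. Since $\Gal(\Omega/k)$ is abelian, it acts on this group through its action on the coefficients, and $D$ acts trivially. The endomorphism ring of $\mu_\Omega[p^\infty]$ is a quotient of $\ZZ_p$. Its ideal generated by the $\tau-1$, for $\tau\in D$, is the annihilator of $\mu_K[p^\infty]$. Hence $\cA_K$ kills $H^1(D,\mu_\Omega)$, and so $\cA_K\widetilde{U}_K\subset\overline{U}_K$.

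As $|\mu_K|\in\cA_K$, the torsion-free group $\widetilde{U}_K$ is finitely generated. For $K\subset K'$ it is saturated in $\widetilde{U}_{K'}$, and so is a direct summand as an abelian group. Passing along a cofinal chain in $\kk$, we see that every homomorphism $\widetilde{U}_K\to\ZZ$ extends to $\overline{U}_\Omega$. Apply this to $u\mapsto\varphi(au)$, for $a\in\cA_K$ and $\varphi\in\Hom(U_K,\ZZ)$.
\end{proof}

\subsection{The systems $\xi(\mathbf{m})$}
\begin{define}
For $K\in\kk$ put
$$M_K=\cA_K\otimes J_K\fa_K\otimes\textstyle\bigwedge^{r-1}H_K,$$
where the tensor and exterior products are over $\ZZ[G_K]$. Define
$$\xi_K:M_K\lra U_K,\qquad a\otimes x\otimes\Phi\longmapsto a\cdot\Phi(x\eta_K).$$
\end{define}

This makes sense because $\Phi(x\eta_K)\in\overline{U}_K$ by Corollary~\ref{cor:int}, and multiplication by $a\in\cA_K$ is a well-defined map $\overline{U}_K\to U_K$.

For $K\subset K'$ the natural map $M_{K'}\to M_K$ is surjective, since it is so on each factor; for the middle factor we use \textbf{D2}. Put $\MM=\varprojlim M_K$. As $\kk$ has a cofinal chain, each projection $\MM\to M_K$ is surjective. For an element $m$ of $\MM$ or of $M_{K'}$, we write $\xi_K(m)$ for the value of $\xi_K$ on its image in $M_K$.

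\begin{prop}\label{prop:es}
For every $\mathbf{m}\in\MM$, the family $\xi(\mathbf{m})=\{\xi_K(\mathbf{m})\}_K$ is an Euler system of units.
\end{prop}

\begin{proof}
Suppose $a'\otimes x'\otimes\Phi'\in M_{K'}$ has image $a\otimes x\otimes\Phi$ in $M_K$. By~\eqref{eqn:phi} and~\eqref{eqn:norm},
$$\mathbf{N}_{K'/K}\,\Phi'(x'\eta_{K'})=P_{K'/K}\,\Phi(x\eta_K)\quad\text{in }\overline{U}_K .$$
Multiplying by $a$ gives the required relation in $U_K$.
\end{proof}

We put $\mathbf{E}=\xi(\MM)$.

\begin{rem}
If $\fa_K=\ZZ[G_K]$, as is conjectured, then $\xi_K(\mathbf{m})$ is an integral combination of contractions of Rubin's element, like the classes used in~\cite{kbb}. In general it is such a combination with coefficients in $\RR[G_K]$.
\end{rem}

\section{Applications to ideal class groups}
\label{sec:app}

\subsection{Fitting ideals}
\begin{proof}[Proof of Theorem~\textup{(\textbf{C})}]
By assumption $\fm$ contains neither $I_K$ nor $\cA_K$. So $\cA_K$ and $J_K$ become the unit ideal at $\fm$, and $(H_K)_\fm=(U_K^*)_\fm$ by Lemma~\ref{lem:ext}. Since $\MM\to M_K$ is surjective, the elements $f(c'_K)$ generate the same module at $\fm$ as the elements $\Psi(x\eta_K)$ with $x\in\fa_K$ and $\Psi\in\bigwedge^rU_K^*$. Restriction of functionals from the $S(K)$-units to $U_K$ is surjective. So Proposition~\ref{prop:fitt}, with $S=S(K)$ and $T=\emptyset$, gives the result. The system $c$ will be chosen in $\mathbf{E}$ below.
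\end{proof}

\begin{cor}\label{cor:span}
If $(p,\chi)$ is admissible, the image of $\xi_L$ spans the $\OO$-submodule $\Fitt_\OO(A_L^\chi)\,U_L^\chi$ of $U_L^\chi$.
\end{cor}

\begin{proof}
Let $\fm$ be the kernel of $\chi:\ZZ[G_L]\to\OO/p$. Admissibility implies that $\fm$ contains neither $I_L$ nor $\cA_L$, and that $R=\ZZ[G_L]_\fm$ is a discrete valuation ring with completion $\OO$. The character $\chi$ is non-trivial on the decomposition group of every place in $S(L)\setminus V$. Therefore $(\mathcal{S}_L)_\fm\cong(A_L)_\fm\oplus R^r$. Since $(U_L)_\fm$ is free of rank $r$, Proposition~\ref{prop:fitt} says that
$$(\fa_L\eta_L)_\fm=\Fitt_R((A_L)_\fm)\cdot\textstyle\bigwedge^r(U_L)_\fm .$$
Now contract with $\bigwedge^{r-1}(H_L)_\fm=\bigwedge^{r-1}(U_L^*)_\fm$.
\end{proof}

\subsection{All primes at once}
For an admissible pair put
$$W_\chi=\Fitt_\OO(A_L^\chi)\,U_L^\chi\big/\,p\Fitt_\OO(A_L^\chi)\,U_L^\chi .$$
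This has dimension $r$ over the field $\OO/p$. By Corollary~\ref{cor:span}, for every $K\in\kk$ containing $L$ the map $\xi_L$ induces a surjection $\beta_\chi:M_K\to W_\chi$.

\begin{define}
An element $m\in M_K$ is \emph{sharp} if $\beta_\chi(m)\neq0$ for every admissible pair $(p,\chi)$ with $L_\chi\subset K$.
\end{define}

The condition $\beta_\chi(m)\ne0$ says that $\xi_L(m)^\chi$ is a generator of $\Fitt_\OO(A_L^\chi)$ times an element of a basis of $U_L^\chi$. It is thus equivalent to the conclusion of Theorem~(\textbf{A}) for this pair.

\begin{prop}\label{prop:lift}
Let $K\subset K'$ be fields in $\kk$. Let $m\in M_K$ be sharp, and let $m'\in M_{K'}$ be a lift of $m$. Let $\fn\subset\ZZ[G_{K'}]$ be either the unit ideal, or a power of the inverse image of a maximal ideal of $\ZZ[G_K]$. Then $m$ has a sharp lift $m''\in M_{K'}$ with $m''\equiv m'\pmod{\fn M_{K'}}$.
\end{prop}

\begin{proof}
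Let $\fb$ be the kernel of $\ZZ[G_{K'}]\to\ZZ[G_K]$, and put $N=\fb\fn M_{K'}$. Every element of $m'+N$ lifts $m$ and satisfies the congruence. We look for $m''$ in this coset. The conditions with $L_\chi\subset K$ then hold automatically.

Let $\mathcal{L}$ be the finite set of fields $L_\chi$, for admissible pairs, which lie in $K'$ but not in $K$. For $L\in\mathcal{L}$, let $\Sigma_L$ be the set of kernels $\fm$ of the maps $\chi:\ZZ[G_{K'}]\to\OO/p$, where $(p,\chi)$ is admissible and $L_\chi=L$. Each $\Sigma_L$ is infinite, since it has an element above every prime not dividing $[L:k]\,|\mu_L|$. As the order of $\chi$ is prime to $p$, the ideal $\fm$ determines $\chi$ up to conjugacy over $\QQ_p$. So the sets $\Sigma_L$ are disjoint, and we may write $\beta_\fm$ and $W_\fm$. Let $\Sigma$ be their union. We need two observations.

\smallskip
(a) \emph{For every finite subset $B\subset\Sigma$, the map $N\to\bigoplus_{\fm\in B}W_\fm$ is surjective.} Indeed, no $\fm\in\Sigma$ contains $\fb$, because $L\not\subset K$. Then it does not contain $\fn$ either. So $N$ maps onto each $W_\fm$, and the Chinese remainder theorem applies.

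\smallskip
(b) \emph{If some elements of $M_{K'}$ have linearly independent images in $W_\fm$ for one $\fm\in\Sigma_L$, then they do so for all but finitely many $\fm\in\Sigma_L$.} To see this, let $Z_L$ be the cyclotomic ring which is the quotient of $\ZZ[G_L]$ defined by its faithful characters. The ideals in $\Sigma_L$ correspond to primes of $Z_L$. The hypothesis implies that the images under $\xi_L$ are linearly independent in the finitely generated $Z_L$-module $U_L\otimes_{\ZZ[G_L]}Z_L$. They are therefore independent modulo almost all primes. For $p\nmid|A_L|$, the reduction of this module modulo $\fm$ is $W_\fm$.

\smallskip
By (a) there is an $m_0\in m'+N$ such that $\beta_\fm(m_0)\neq0$ for at least one $\fm$ in each $\Sigma_L$. By (b), the set
$$B_1=\{\fm\in\Sigma:\beta_\fm(m_0)=0\}$$
is finite. Choose an ideal $\fm_L\in\Sigma_L\setminus B_1$ for each $L\in\mathcal{L}$. By (a), and because $r\geq2$, there is a $y\in N$ such that $\beta_\fm(y)\neq0$ for all $\fm\in B_1$, and such that $\beta_{\fm_L}(y)$ and $\beta_{\fm_L}(m_0)$ are independent for all $L$. By (b), the set
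$$B_2=\{\fm\in\Sigma:\beta_\fm(m_0)\text{ and }\beta_\fm(y)\text{ are dependent}\}$$
is finite. It contains $B_1$.

Choose $a\in\ZZ[G_{K'}]$ congruent to $1$ modulo the ideals in $B_1$ and to $0$ modulo those in $B_2\setminus B_1$. Put $m''=m_0+ay$. Then $\beta_\fm(m'')$ equals $\beta_\fm(y)\neq0$ on $B_1$, and equals $\beta_\fm(m_0)\neq0$ on $B_2\setminus B_1$. Outside $B_2$ it is non-zero by independence. So $m''$ is sharp.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{(\textbf{A})}]
The element $0\in M_k$ is sharp, since there is no condition to check. Apply Proposition~\ref{prop:lift} repeatedly along a cofinal chain in $\kk$. This gives an $\mathbf{m}\in\MM$ whose image in every $M_K$ is sharp. By Proposition~\ref{prop:es} we may take $c=\xi(\mathbf{m})$.
\end{proof}

\begin{rem}
The hypothesis $r\geq2$ was used only in choosing $y$. If $r=1$, a sharp element of $M_L$ gives a generator of $\fa_L\otimes_{\ZZ[G_L]}Z_L$ away from the primes dividing $[L:k]\,|\mu_L|$. So in that case Theorem~(\textbf{A}) would contain part of Chinburg's conjecture.
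\end{rem}

\subsection{Cyclotomic towers}
Fix a non-exceptional pair $(p,\chi)$. Let $\gamma$ be a topological generator of $\Gal(k_\infty/k)$, and put $\omega_n=\gamma^{p^n}-1$ and $\Lambda_n=\Lambda/\omega_n$. Let $\fM$ be the maximal ideal of $\Lambda$. Let $S$ consist of $S(L)$ and the primes above $p$, so that $S(L_n)=S$ for $n\gg0$.

We recall some standard facts (see \cite{nek}, \S8.4). The complex $\mathbf{R}\Gamma(G_{k,S},\Lambda(1)\otimes\chi^{-1})$ is perfect over $\Lambda$, and its base change to $\Lambda_n$ is the $\chi$-part of $\mathbf{R}\Gamma(G_{L_n,S},\ZZ_p(1))$. Since $p$ is odd and $\chi$ is not the Teichm\"uller character, it can be represented by free modules in degrees $1$ and $2$. Since $\chi$ is non-trivial on the decomposition group of every finite place in $S$, Kummer theory and class field theory identify its cohomology at level $n$ with $U_{L_n}^\chi$ and $A_{L_n}^\chi$. We thus have exact sequences
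\begin{gather*}
0\lra\UU\lra\Lambda^d\stackrel{\delta}{\lra}\Lambda^{d-r}\lra\XX\lra0,\\
0\lra U_{L_n}^\chi\lra\Lambda_n^d\stackrel{\delta}{\lra}\Lambda_n^{d-r}\lra A_{L_n}^\chi\lra0,
\end{gather*}
in which reduction corresponds to the norm. The module $\XX$ is torsion. The module $\UU$ is free of rank $r$, because $\Lambda$ is regular local of dimension two. Let $g$ be a generator of $\cha_\Lambda(\XX)$.

Write $\xi_\infty:\MM\to\UU$ for the map $\mathbf{m}\mapsto\xi(\mathbf{m})_\infty^\chi$, and let $\cC$ be the closure of its image.

\begin{prop}\label{prop:closure}
$\cC$ is a $\Lambda$-submodule of finite index in $g\,\UU$.
\end{prop}

\begin{proof}
Let $z\in\bigwedge^r\Lambda^d$ be the contraction of a basis of $\bigwedge^d\Lambda^d$ by the $d-r$ coordinates of $\delta$, and let $z_n$ be its reduction modulo $\omega_n$. As $A_{L_n}^\chi$ is finite, $z_n$ is a basis of $\bigwedge^r(U_{L_n}^\chi[1/p])$ over $\Lambda_n[1/p]$. As in the proof of Proposition~\ref{prop:fitt}, every functional on $U_{L_n}^\chi$ extends to $\Lambda_n^d$, and the values of $\bigwedge^r(U_{L_n}^\chi)^*$ on $z_n$ form the ideal $\mathfrak{F}_n=\Fitt_{\Lambda_n}(A_{L_n}^\chi)$.

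We compare $z_n$ with Rubin's element. By Corollary~\ref{cor:int}, the module $J_{L_n}\fa_{L_n}\eta_{L_n}$ lies in $\bigwedge^r(\QQ\otimes U_{L_n})$. Its $\chi$-part is cyclic over $\Lambda_n$, since $J_{L_n}^\chi=\Lambda_n$ and $\fa_{L_n}$ is invertible. By Proposition~\ref{prop:fitt}, the values of $\bigwedge^r(U_{L_n}^\chi)^*$ on a generator again form $\mathfrak{F}_n$. For $n\gg0$ the norm maps between these cyclic modules are surjective, by~\eqref{eqn:norm} and \textbf{D2}. So we may choose norm-compatible generators $t_nz_n$. The elements $t_n\in\Lambda_n[1/p]$ are then compatible, and $t_n\mathfrak{F}_n=\mathfrak{F}_n$.

In the limit, the $t_n$ give a $\Lambda$-linear automorphism of the non-zero ideal $\varprojlim\mathfrak{F}_n=\Fitt_\Lambda(\XX)$. Since $\Lambda$ is a normal domain, this is multiplication by some $t\in\Lambda^\times$. Each $\mathfrak{F}_n$ contains a power of $p$, so $t_n$ is the image of $t$. Hence $z_n$ is itself a generator.

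By Lemma~\ref{lem:ext}, it follows that for $n\gg0$ the image of $\xi_{L_n}$ in $U_{L_n}^\chi$ is dense in the module of contractions of $z_n$ by $\bigwedge^{r-1}(\Lambda_n^d)^*$. As $\MM\to M_{L_n}$ is surjective, compactness gives
$$\cC=\big\{\Phi(z):\Phi\in\textstyle\bigwedge^{r-1}(\Lambda^d)^*\big\}.$$
Now localize at a prime of height one. Then $\UU$ becomes a direct summand of $\Lambda^d$, and the determinant of $\delta$ on a complement is $g$ times a unit. So $z$ generates $g\bigwedge^r\UU$, and $\cC$ coincides with $g\,\UU$, at every such prime. Since $g\,\UU$ is free, this gives $\cC\subset g\,\UU$. The quotient is pseudo-null, and hence finite.
\end{proof}

Let $\mathcal{P}\subset g\,\UU$ be the set of elements $gv$ such that the coordinates of $v$ in a basis of $\UU$ have no common prime factor. For such $v$ the submodule $\Lambda v$ is saturated, so
\begin{equation}\label{eqn:tors}
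(\UU/\Lambda gv)_{\mathrm{tors}}=\Lambda v/\Lambda gv\cong\Lambda/g .
\end{equation}
The set $\mathcal{P}$ is open in $g\,\UU$. Indeed, the ideal generated by the coordinates of $v$ contains some $\fM^j$, and by Nakayama's lemma it is unchanged if we add to $v$ an element of $\fM^{j+1}\UU$.

\begin{prop}\label{prop:force}
Let $K\in\kk$ contain $L$, and let $m\in M_K$ be sharp. There are a field $K'\supset K$ in $\kk$ and a sharp lift $m''\in M_{K'}$ of $m$ such that $\xi_\infty(\mathbf{m})\in\mathcal{P}$ for every $\mathbf{m}\in\MM$ lifting $m''$.
\end{prop}

\begin{proof}
Write $K\cap k_\infty=k_s$. Choose a lift $\mathbf{m}_0\in\MM$ of $m$, and write $\xi_\infty(\mathbf{m}_0)=gv$.

We first show that no prime factor of $\omega_s$ divides $v$. Let $j\leq s$. The field $L_j\subset K$ is cyclic over $k$, and is cut out by an admissible pair for every large prime. As $m$ is sharp, $\xi_{L_j}(m)$ has non-zero component at one faithful character of $G_{L_j}$, and hence at all of them. The image of $gv$ in $U_{L_j}^\chi$ is $\xi_{L_j}(m)^\chi$ times Euler factors at primes above $p$. These factors are units of $\Lambda_j$, because the pair is non-exceptional. So the $p^j$-th cyclotomic polynomial in $\gamma$ does not divide $v$. These polynomials are all the prime factors of $\omega_s$.

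Next we show that $gv+\omega_s\cC$ meets $\mathcal{P}$. We use prime avoidance in the following form: if the ideal $\Lambda a+\mathfrak{c}$ lies in none of finitely many primes, then some element of $a+\mathfrak{c}$ lies in none of them. Adding multiples of the other coordinates of $v$ to the first, we find a basis of $\UU$ in which $v_1$ is prime to $\omega_s$. By Proposition~\ref{prop:closure} we have $\cC\supset g\fM^i\UU$ for some $i$. The ideal $\omega_s\fM^i$ lies in no height one prime dividing $v_1$. So we can add an element of it to $v_2$ to make $v_2$ prime to $v_1$. This gives an element of $\mathcal{P}$ in $gv+\omega_s\cC$.

Choose $\tau\in\Gal(\Omega/K)$ which restricts to $\gamma^{p^s}$ on $k_\infty$. Every element of $\mathbf{m}_0+(\tau-1)\MM$ lifts $m$, and the image of this set under $\xi_\infty$ is dense in $gv+\omega_s\cC$. Since $\mathcal{P}$ is open, there is a lift $\mathbf{m}_1\in\MM$ of $m$ with $\xi_\infty(\mathbf{m}_1)\in\mathcal{P}$. For the same reason there is an $n\gg0$ such that $\mathcal{P}$ contains every element of $g\,\UU$ with the same image as $\xi_\infty(\mathbf{m}_1)$ in $U_{L_n}^\chi/p^n$.

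Put $K'=KL_n$. The module $U_{L_n}^\chi/p^n$ is killed by a power $\fn$ of the kernel of $\chi:\ZZ[G_{K'}]\to\OO/p$. This kernel is the inverse image of a maximal ideal of $\ZZ[G_K]$, as $L\subset K$. Apply Proposition~\ref{prop:lift}, taking for $m'$ the image of $\mathbf{m}_1$ in $M_{K'}$. If $\mathbf{m}$ lifts the resulting element $m''$, then $\xi_\infty(\mathbf{m})$ and $\xi_\infty(\mathbf{m}_1)$ have the same image in $U_{L_n}^\chi/p^n$. So $\xi_\infty(\mathbf{m})\in\mathcal{P}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{(\textbf{B})}]
Enumerate the fields in $\kk$, and also the non-exceptional pairs. Start from the sharp element $0\in M_k$. At the $j$-th stage, use Proposition~\ref{prop:lift} to pass to a sharp element over a field which contains both the $j$-th field and the field cut out by the $j$-th pair. Then apply Proposition~\ref{prop:force} to that pair.

In the limit we obtain an $\mathbf{m}\in\MM$ which is sharp at every level, and which satisfies $\xi_\infty(\mathbf{m})\in\mathcal{P}$ for every non-exceptional pair. By~\eqref{eqn:tors}, the system $c=\xi(\mathbf{m})$ satisfies Theorems~(\textbf{A}) and~(\textbf{B}).
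\end{proof}

\end{document}
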